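\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Hun}{\mathcal{H}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\BO}{\mathbf{BO}}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\KSp}{\mathbf{KSp}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tel}{\mathrm{Tel}}
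\newcommand{\id}{\mathrm{id}}
\newcommand{\thom}{\mathit{th}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Hermitian $K$-theory from symplectic cobordism]
{A presentation of the hermitian $K$-theory of all schemes by symplectic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bott-periodic hermitian $K$-theory of every quasi-compact quasi-separated scheme $X$, singular or not and in any characteristic, is given by
\[
\BO^{*,*}(X)\cong\MSp^{*,*}(X)[a_{111}^{-1}]\big/\bigl(a_{ijk}:\max(i,j,k)\geq 2\bigr).
\]
Here $\MSp$ is symplectic algebraic cobordism without $\Aff^1$-invariance, and the $a_{ijk}$ are the coefficients of the first Borel class of a tensor product of three symplectic planes. The formula also holds in $\Aff^1$-homotopy theory, where it extends and sharpens the Conner--Floyd theorem of Panin and Walter. We also show that the Conner--Floyd theorem holds for the non-periodic theory of classical forms exactly when $2$ is invertible, and that it fails for special linear cobordism over every nonempty base.
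\end{abstract}

\maketitle

\section{The theorem of Conner and Floyd over any scheme}

The purpose of this paper is to obtain hermitian $K$-theory from symplectic algebraic cobordism by inverting one explicit element and imposing explicit relations. The element and the relations are the same for all schemes.

Conner and Floyd \cite{CF} proved that symplectic cobordism determines real $K$-theory. Panin and Walter \cite[Theorem 1.1]{PW} proved the algebraic analogue, an isomorphism
\begin{equation}\label{E:PW}
\MSp^{*,*}(Y)\otimes_{\MSp^{4*,2*}(S)}\BO^{4*,2*}(S)\cong\BO^{*,*}(Y)
\end{equation}
for small motivic spaces $Y$. They work in the $\Aff^1$-invariant category $SH(S)$, over a regular noetherian separated base $S$ of finite dimension on which $2$ is invertible. Since then Calm\`es, Harpaz and Nardin \cite{CHN} have constructed a hermitian $K$-theory spectrum in $SH(S)$ for general $S$, and Kumar and R\"ondigs \cite{KR} have built it from quaternionic Grassmannians. On singular schemes, however, it represents only the homotopy invariant approximation to hermitian $K$-theory.

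The theory itself lives in the category $\MS(S)$ of motivic spectra without $\Aff^1$-invariance. There Annala, Hoyois and Iwasa \cite[Theorem 1.2]{AHI} recovered the algebraic $K$-theory of any quasi-compact quasi-separated (qcqs) derived scheme from $\MGL$, by making the formal group law multiplicative. Hoyois and Land \cite{HL} constructed in $\MS(\ZZ)$ a ring spectrum $\KO$ for the hermitian $K$-theory of classical forms, a Bott element $\beta\in\KO^{-8,-4}(\ZZ)$, and an orientation $\MSp\to\KO$. We put $\BO=\KO[\beta^{-1}]$ and write
\[
\varphi\colon\MSp\to\BO
\]
for the resulting orientation. When $2$ is invertible, $\KO$ and $\BO$ coincide.

The role of the formal group law is played by the first of Walter's ternary laws, which were studied in \cite{DF,CDFH,FH}. Let $b$ be the first Borel class (Definition \ref{D:b}). For symplectic bundles $E_1,E_2,E_3$ of rank $2$ there is a universal formula
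\[
b(E_1\otimes E_2\otimes E_3)=\sum_{i,j,k\geq0}a_{ijk}\,b(E_1)^i\,b(E_2)^j\,b(E_3)^k
\]
with coefficients in the graded ring $R=\MSp^{4*,2*}(\ZZ)=\bigoplus_d\MSp^{4d,2d}(\ZZ)$. Set
\[
Q=R[a_{111}^{-1}]\big/\bigl(a_{ijk}:\max(i,j,k)\geq2\bigr).
\]
To treat homology and cohomology together, write $A^{p,q}(Y;M)=[Y,\Sigma^{p,q}A\wedge M]$ for motivic spectra $Y$ and $M$. We call $Y$ \emph{small} if it is a compact object.

\begin{thm}\label{T:main}
Let $S$ be a qcqs derived scheme. Let $Y$ and $M$ be objects of $\MS(S)$, or of $SH(S)$, with $Y$ small. Then $\varphi$ induces an isomorphism
\[
\MSp^{*,*}(Y;M)\otimes_RQ\xra{\ \cong\ }\BO^{*,*}(Y;M).
\]
Moreover $\Tor^R_n(\MSp^{*,*}(Y;M),Q)=0$ for all $n>0$.
\end{thm}

In particular, for every qcqs scheme $X$ there is an isomorphism of bigraded rings
\[
\MSp^{*,*}(X)[a_{111}^{-1}]\big/\bigl(a_{ijk}:\max(i,j,k)\geq2\bigr)\cong\bigoplus_{p,q}GW^{\mathrm s,[q]}_{2q-p}(X).
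\]
On the right stand the Karoubi-localizing Grothendieck--Witt groups of homotopy symmetric forms, negative groups included. When $2$ is invertible and $X$ has an ample family of line bundles, they are the groups of Schlichting \cite{Sch17}.

The theorem gives $\BO^{4*,2*}(S)=\MSp^{4*,2*}(S)\otimes_RQ$, so it implies \eqref{E:PW} over every qcqs base, with or without $\Aff^1$-invariance. Even over a field it says more than \eqref{E:PW}, which is a tautology on the coefficients of bidegree $(4d,2d)$. Here the kernel of $\varphi$ on those coefficients is determined.

Two further extensions suggest themselves. One could try not to invert $\beta$. One could also try to use special linear cobordism, as Ananyevskiy \cite{An} did after inverting the Hopf element. Both attempts fail.

\begin{thm}\label{T:sharp}
Let $S$ be a nonempty qcqs derived scheme.

\textup{(a)} In $\MS(S)$ the map
\[
\MSp^{*,*}(X)\otimes_{\MSp^{4*,2*}(S)}\KO^{4*,2*}(S)\to\KO^{*,*}(X)
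\]
is bijective for all smooth $S$-schemes $X$ of finite presentation if and only if $2$ is invertible on $S$.

\textup{(b)} In $\MS(S)$ and in $SH(S)$ the map
\[
\MSL^{*,*}(\PP^4_S)\otimes_{\MSL^{*,*}(S)}\BO^{*,*}(S)\to\BO^{*,*}(\PP^4_S)
\]
is surjective but not injective.
\end{thm}

Part (b) is an algebraic counterpart of a result of Ochanine \cite{Oc} on $SU$-bordism.

The proof of Theorem \ref{T:main} has three parts. In \S\ref{S:BSp} we compute the homology of the stacks $BSp_{2n}$. The $\Aff^1$-invariant computation of \cite{PW1} contracts affine bundles, which we cannot do, so we degenerate symplectic bundles over $\PP^1$ instead. In \S\ref{S:flat} we get an isomorphism of Conner--Floyd type from flatness, in the spirit of Adams's universal coefficient theorem \cite[III.13]{Ad}. In \S\ref{S:ternary} we find the relations. That section builds on the idea of \cite{CF,PW} that the first Borel class provides a section of $\varphi$.

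\section{Preliminaries}\label{S:prelim}

A \emph{space} over $S$ is a presheaf of $\infty$-groupoids on smooth $S$-schemes of finite presentation. Let $\Hun(S)$ be the $\infty$-category of pointed Zariski sheaves with elementary blowup excision \cite[\S2]{AHI}, and let $T=(\PP^1,\infty)$. The $\infty$-category $\MS(S)$ is obtained by inverting $T$ in Nisnevich sheaves of spectra with smooth blowup excision. By \cite[Proposition 2.2]{AHI} it is the Nisnevich localization of the category of the same name in \cite{AHI}. Its $\Aff^1$-localization is $SH(S)$. For qcqs $S$ both are compactly generated, and smooth schemes of finite presentation are small.

Unless we say otherwise the base is $\Spec\ZZ$, and $\MS=\MS(\ZZ)$. Objects of $\MS$ keep their names in $\MS(S)$ and $SH(S)$. We omit the functor $\Sigma^\infty\colon\Hun(S)\to\MS(S)$ from the notation and write $\Omega^\infty$ for its right adjoint. The (co)homology of an unpointed space $X$ is that of $X_+$. A \emph{ring spectrum} is a commutative monoid in the homotopy category. We abbreviate $A_{4*,2*}$ and $A^{4*,2*}$ to $A_\bullet$ and $A^\bullet$. Elements in these bidegrees are central.

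For a vector bundle $V$ on a space $X$, let $\PP(V)$ be the space of lines in $V$. The Thom space is $\Th V=\PP(V\oplus\OO)/\PP(V)$, and $z\colon X_+\to\Th V$ is the zero section. We use four facts from \cite{AHI}.
\begin{enumerate}
\item[(M1)] The Thom space is a symmetric monoidal functor with values in $\Hun$, compatibly with zero sections \cite[\S3]{AHI}. In particular $\Th\OO^n=T^n$.
\item[(M2)] For a section $v$ of a vector bundle $V$ on a space $X$, the maps $[v:1]$ and $[0:1]$ from $X_+$ to $\PP(V\oplus\OO)_+$ are homotopic in $\MS$ \cite[Theorem 1.4]{AHI}. So the points $0,1,\infty$ of $\PP^1$ are homotopic, and $z$ is null for the trivial line bundle.
\item[(M3)] For an action of nonzero weight, $\Aff^1/\GG_m\to B\GG_m=\Pic$ is an equivalence in $\MS$ \cite[Theorem 1.5(iii)]{AHI}.
\item[(M4)] The right adjoint $\MS(S)\to\Hun(S)[T^{-1}]$ is fully faithful \cite[Theorem 1.6]{AHI}.
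\end{enumerate}

A symplectic bundle is a vector bundle with a nondegenerate alternating form, and $\HH$ is the trivial one of rank $2$. Let $B_n=BSp_{2n}$ be the stack of symplectic bundles of rank $2n$, with universal bundle $\UU_n$. Adding $\HH$ gives maps $i\colon B_{n-1}\to B_n$, with colimit $BSp$. The ring spectrum $\MSp$ is the Thom spectrum
\[
\MSp=\colim_nT^{-2n}\wedge\Th\UU_n .
\]
See \cite[\S16]{BH} and \cite{AHI,HL} for the formalism. In $SH(S)$ it becomes the spectrum of \cite{PW2}. By construction a symplectic bundle $E$ of rank $2n$ has a Thom class $\thom(E)\in\MSp^{4n,2n}(\Th E)$. These classes are natural and multiplicative, and $\thom(\HH)=\Sigma^2_T1$. The Euler class $e(E)=z^*\thom(E)$ is multiplicative by (M1), and $e(\HH)=0$ by (M2).

On hermitian $K$-theory we use the following results.
\begin{enumerate}
\item[(K1)] \cite[Theorem 1.4]{HL} The group $\KO^{p,q}(X)$ is the classical Grothendieck--Witt group $GW^{[q]}_{2q-p}(X)$. For affine $X$ the spaces $\Omega^\infty(T^2\wedge\KO)(X)$ and $\Omega^\infty(T^4\wedge\KO)(X)$ are the group completions of the groupoids of symplectic bundles and of nondegenerate quadratic forms. On ordinary qcqs schemes $\BO$ represents $GW^{\mathrm s}$. Its image in $SH(S)$ is the spectrum of \cite{CHN}, and over a regular noetherian base of finite dimension it is already $\Aff^1$-invariant. The orientation $\MSp\to\KO$ factors through a ring map $\MSL\to\KO$, which is compatible with $\MGL\to\KGL$ under the forgetful map.
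\item[(K2)] \cite[Theorem 1.2]{Sch} For $X$ smooth and affine over $\ZZ$, the map $\KO^{p,q}(X)\to\BO^{p,q}(X)$ is bijective for $p\leq q+2$. For $X$ smooth and affine over a field, it is bijective for $p\leq q+1$ and injective for $p=q+2$.
\end{enumerate}
It follows that the pointed space $\KSp=\Omega^\infty(T^2\wedge\BO)$ over $\ZZ$ is, on affine schemes, the group completion of the groupoid of symplectic bundles. For a pointed space $X$ we have $\BO^{4,2}(X)=[X,\KSp]_{\Hun}$. We write $\kappa\in\BO^{4,2}(\KSp)$ for the class of the identity. A symplectic bundle $E$ on a space $X$ has a class $[E]\in\BO^{4,2}(X)$, additive in $E$. Put $\hh=[\HH]$.

Products in $\BO$ come from tensor products of forms, $\beta$ is a shift of the unit form, and the Thom classes of $\varphi$ are self-dual Koszul complexes. This gives the standard formulas
\begin{equation}\label{E:formulas}
\varphi(e(E))=[E]-\hh,\qquad\beta\,[E_1][E_2][E_3]=[E_1\otimes E_2\otimes E_3]
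\end{equation}
for symplectic bundles of rank $2$. Compare \cite[\S3]{PW} and \cite{FH}, and the proofs of \cite[Theorem 2.3, Lemma 2.4]{KR} for the base $\ZZ$. Sign conventions for shifts can change $[E]$ and $\beta$ by the units $\pm1,\pm\langle-1\rangle$ of $GW(\ZZ)$. We fix $[E]$ by the first formula and then $\beta$ by the second.

The next lemma is familiar in $\Aff^1$-homotopy theory. We include a proof which needs no information on permutations of $T^n$.

\begin{lem}\label{L:telescope}
For $M\in\MS(S)$ let $M_n=\Omega^\infty(T^n\wedge M)$. Then $\colim_nT^{-n}\wedge M_n\to M$ is an equivalence, where the transition maps are induced by the structure maps $T\wedge M_n\to M_{n+1}$ in $\Hun(S)$.
\end{lem}

\begin{proof}
Let $N=\coprod_nB\Sigma_n$ be the free $E_\infty$-monoid on one generator, and let $N_\infty$ be the telescope of the generator acting on the $N$-module $N$. By the Barratt--Priddy--Quillen theorem $N_\infty\to N^{\mathrm{gp}}$ is acyclic. Hence the fold map $N^{\mathrm{gp}}\sqcup_{N_\infty}N^{\mathrm{gp}}\to N^{\mathrm{gp}}$ is an equivalence.

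Let $N$ act on $\Hun=\Hun(S)$ through $T$. The functor $\Hun\otimes_N(-)$ from $N$-modules in $\infty$-groupoids to presentable $\infty$-categories preserves colimits. It sends $N^{\mathrm{gp}}$ to $\Hun[T^{-1}]$ and $N_\infty$ to the telescope $\Tel$ of $T\wedge-$. Passing to right adjoints gives
\[
\Hun[T^{-1}]\simeq\Hun[T^{-1}]\times_{\Tel}\Hun[T^{-1}].
\]
With (M4) this shows that the right adjoint $G\colon\MS(S)\to\Tel$, $M\mapsto(M_n)_n$, induces inclusions of components on mapping spaces. Since $G$ preserves loops and $\Map(M,M')=\Omega\Map(M,\Sigma M')$, these inclusions are equivalences. So $G$ is fully faithful and its counit is an equivalence. The counit is the map in the statement.
\end{proof}

\section{The homology of $BSp_{2n}$ and the class $b$}\label{S:BSp}

For a vector bundle $V$ on $X$, let $\mathbb S(X,V)\to X_+$ be the fibre in $\MS$ of $z\colon X_+\to\Th V$. It is our substitute for the sphere bundle. We compute it for $\UU_n$ after two lemmas on line bundles.

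\begin{lem}\label{L:Pic}
For the universal line bundle $L$, the map $\mathbb S(\Pic,L)\to\Pic_+$ is the inclusion of the base point $(\Spec\ZZ)_+\to\Pic_+$.
\end{lem}

\begin{proof}
Cover $\PP(L\oplus\OO)$ by the complement $W_0$ of the section at infinity and the complement $W_\infty$ of the zero section. Each is $\Aff^1/\GG_m$ with weight $\pm1$, and they meet in $\GG_m/\GG_m=\Spec\ZZ$. By (M3) the sections $\Pic\to W_0$ and $\Pic\to W_\infty$ are equivalences in $\MS$. So
\[
\Th L\simeq\PP(L\oplus\OO)/W_\infty\simeq W_0/\Spec\ZZ\simeq\Pic/\Spec\ZZ,
\]
and $z$ is the quotient map.
\end{proof}

\begin{lem}\label{L:twisted}
Let $L$ be a line bundle on a space $X$. For suitable trivializations of $\OO(1)$ at $0,1\in\PP^1$, the two inclusions $\Th L\to\Th(L\boxtimes\OO(1))$ lying over $X\times0$ and $X\times1$ are homotopic in $\MS$.
\end{lem}

\begin{proof}
Over $X\times\PP^1$ we have $\PP(L(1)\oplus\OO)=\PP(L\oplus\OO(-1))$. The inclusion $\OO(-1)\subset\OO^2$ makes this the blowup of $\PP_X(L\oplus\OO^2)$ along $\PP_X(L)$, with exceptional divisor the section at infinity. Blowup excision gives
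\[
\Th(L\boxtimes\OO(1))\simeq\PP_X(L\oplus\OO^2)/\PP_X(L).
\]
Trivialize $\OO(-1)$ at $a=0,1$ by the vector $(1,a)$. Put $W=\PP_X(L\oplus\OO)$. The two inclusions are then induced by
\[
g_a\colon W\to\PP_X(L\oplus\OO^2),\qquad[l:y]\mapsto[l:y:ay].
\]
Regard $y$ as a section of $\OO_W(1)$. Up to the order of the summands, $g_a$ is the composite
\[
W\xra{[ay:1]}\PP_W(\OO_W(1)\oplus\OO)=\PP_W(\OO\oplus\OO_W(-1))\to\PP_X(\OO\oplus L\oplus\OO).
\]
So $g_0\simeq g_1$ by (M2). The projection $W\to X$ retracts $W$ onto $\PP_X(L)$, so $W_+\to\Th L$ is a split epimorphism in $\MS$. The maps induced on $\Th L$ are therefore homotopic too.
\end{proof}

\begin{prop}\label{P:sphere}
For $n\geq1$ there is a cofibre sequence $B_{n-1,+}\xra{i}B_{n,+}\xra{z}\Th\UU_n$ in $\MS$.
\end{prop}

\begin{proof}
The stack $P=\PP(\UU_n)$ classifies symplectic bundles $E$ with a line subbundle $L$. The blowup of the zero section in $\PP(\UU_n\oplus\OO)$ is $\PP_P(L\oplus\OO)$. Its zero section is the exceptional divisor, and its section at infinity maps isomorphically onto $\PP(\UU_n)$. By blowup excision $P_+\to\Th L$ and $B_{n,+}\to\Th\UU_n$ have the same fibre. Thus $\mathbb S(P,L)\simeq\mathbb S(B_n,\UU_n)$ over $B_{n,+}$.

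Define $j\colon\Pic\times B_{n-1}\to P$ and $p\colon P\to\Pic\times B_{n-1}$ by
\[
j(L,E')=\bigl(L\subset E'\perp(L\oplus L^\vee)\bigr),\qquad p(L\subset E)=(L,L^\perp/L).
\]
Both respect $L$, and $pj=\id$. We claim that $j$ is an equivalence in $\MS$, both on the spaces themselves and on the Thom spaces of $L$.

We use the Rees construction for the flag $L\subset L^\perp\subset E$. Let $D\subset\PP^1$ be the divisor $t=0$. On $P\times\PP^1$ put
\[
\widetilde E=L(D)+L^\perp+E(-D)\subset E(D).
\]
Locally $E=E'\perp(L\oplus L^\vee)$, and then $\widetilde E=E'\perp(L(D)\oplus L^\vee(-D))$. So $\widetilde E$ is a symplectic bundle with line subbundle $L(D)$. It defines a map $h\colon P\times\PP^1\to P$ with $h^*L\cong L\boxtimes\OO(1)$. At $t=1$ this map is the identity. At $t=0$, multiplication by $t^{-1}$, $1$ and $t$ gives a canonical isometry
\[
L\oplus L^\perp/L\oplus E/L^\perp\cong\widetilde E|_D,
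\]
so there $h$ is $jp$. By (M2), $jp$ is homotopic to the identity of $P_+$. By Lemma \ref{L:twisted} the map it induces on $\Th L$ is homotopic to an automorphism. This proves the claim.

Hence $\mathbb S(P,L)\simeq\mathbb S(\Pic,L)\wedge B_{n-1,+}$, which is $B_{n-1,+}$ by Lemma \ref{L:Pic}. Its map to $B_{n,+}$ is induced by $E'\mapsto E'\perp\HH$.
\end{proof}

\begin{cor}\label{C:Gysin}
Let $Y\in\MS$ be small and put $N_n=\MSp^{*,*}(Y;B_{n,+})$. For $n\geq1$ there is a long exact sequence
\[
\cdots\to N_{n-1}\xra{i_*}N_n\xra{e}N_n\to N_{n-1}\to\cdots
\]
in which $e$ is the cap product with $e(\UU_n)$. Every element of $N_n$ is killed by a power of $e$.
\end{cor}

\begin{proof}
Let $X$ be a space over $B_n$, with symplectic bundle $E$. We claim that
\begin{equation}\label{E:Thom}
\thom(E)\cap-\colon\MSp\wedge\Th E\to T^{2n}\wedge\MSp\wedge X_+
\end{equation}
is an equivalence, and that the telescope of $e(E)\cap-$ on $\MSp\wedge X_+$ is zero. All the functors of $X$ involved preserve colimits and invert Zariski-local equivalences. So we may assume that $X$ is a scheme and $E$ is trivial. Then the claims follow from $\thom(\HH)=\Sigma_T^21$ and $e(\HH)=0$. Now take $X=B_n$, and use Proposition \ref{P:sphere} and the smallness of $Y$.
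\end{proof}

\begin{defn}
An object $Z\in\MS$ is \emph{free} if there are elements $x_\alpha\in\MSp_{4d_\alpha,2d_\alpha}(Z)$, called a basis, which induce an equivalence $\bigoplus_\alpha\MSp\wedge T^{2d_\alpha}\to\MSp\wedge Z$.
\end{defn}

Smash products of free objects are free on the products of the bases. Let $\MSp\to A$ be a morphism of ring spectra. It induces a functor from free $\MSp$-modules to free $A$-modules in the homotopy category. So a basis of $Z$ also gives an equivalence $\bigoplus A\wedge T^{2d_\alpha}\simeq A\wedge Z$. In particular $A^\bullet(Z)=\Hom_R(\MSp_\bullet(Z),A_\bullet)$. Here and below homomorphisms and power series are taken in the graded sense.

Since $B_0\to B_1$ has a retraction, $e$ is surjective on $\MSp_\bullet(B_1)$. Let $x_0$ be the class of the base point. For $m\geq1$ choose $x_m\in\MSp_{4m,2m}(B_1)$ with $ex_m=x_{m-1}$. After subtracting a multiple of $x_0$ we have $\langle1,x_m\rangle=0$. Then $\langle e(\UU_1)^l,x_m\rangle=\delta_{lm}$. For a sequence $I=(0\leq i_1\leq\dots\leq i_n)$, let $x_I\in\MSp_\bullet(B_n)$ be the image of $x_{i_1}\times\dots\times x_{i_n}$ under the orthogonal sum $B_1^n\to B_n$. This image does not depend on the order of the factors.

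\begin{thm}\label{T:free}
The object $B_{n,+}$ is free with basis $(x_I)$.
\end{thm}

\begin{proof}
Fix a small $Y$ and use the notation of Corollary \ref{C:Gysin}. Let $F_n=\bigoplus_IN_0\,x_I$. We must show that $F_n\to N_n$ is bijective. This is clear for $n=0$. Assume it for $n-1$.

Euler classes are multiplicative, so $ex_I=x_{(i_1-1,\dots,i_n-1)}$ if $i_1>0$ and $ex_I=0$ if $i_1=0$. Also $x_{(0,I')}=i_*x_{I'}$. Thus the short exact sequence $0\to F_{n-1}\to F_n\xra{e}F_n\to0$ maps to the long exact sequence of the corollary.

We show by induction on $r$ that an element $y\in N_n$ with $e^ry=0$ comes from $F_n$. For $r>0$ the element $ey$ comes from $F_n$, hence from $ef$ for some $f\in F_n$. Then $y$ differs from the image of $f$ by an element of $i_*N_{n-1}$, which comes from $F_{n-1}$. So $F_n\to N_n$ is surjective.

It follows that $e$ is surjective on $N_n$, so $i_*$ is injective. The kernel of $F_n\to N_n$ is stable under the locally nilpotent operator $e$. It meets $\ker(e|_{F_n})=F_{n-1}$ trivially. Hence it is zero.
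\end{proof}

The theorem and the equivalence \eqref{E:Thom} give the following statement.

\begin{cor}\label{C:split}
The objects $BSp_+$ and $\Th\UU_n$ are free. Both maps $(B_1^n)_+\to B_{n,+}\to\Th\UU_n$ are surjective on $\MSp_\bullet$.
\end{cor}

Write $U_1,\dots,U_n$ for the universal bundles on $B_1^n$ and $e_1,\dots,e_n$ for their Euler classes. We have $\MSp^\bullet(B_1^n)=R[[e_1,\dots,e_n]]$.

\begin{defn}\label{D:b}
The \emph{first Borel class} $b\in\MSp^{4,2}(BSp)$ is the class with value $1$ on $x_1$ and $0$ on the other basis elements. By pullback it gives a class $b(E)$ for each symplectic bundle $E$. The \emph{first ternary law} is the power series $F(x,y,z)=\sum a_{ijk}x^iy^jz^k$ over $R$ with
\[
b(U_1\otimes U_2\otimes U_3)=F(e_1,e_2,e_3).
\]
\end{defn}

The pullback of $b$ to $B_1^n$ is $e_1+\dots+e_n$. By Corollary \ref{C:split} we get $b(E\perp E')=b(E)+b(E')$. In rank $2$ we have $b=e$. The series $F$ is symmetric and has no constant term. The class $b_1$ of \cite{PW} is $-b$. That convention changes only the signs of the $a_{ijk}$ and gives the same ring $Q$.

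\section{Flat symplectically oriented ring spectra}\label{S:flat}

Call an object of $\MS$ \emph{flat} if it is a sequential colimit of free objects.

\begin{prop}\label{P:flat}
The pointed space $\KSp$ is free. The spectra $\MSp$ and $\BO$ are flat.
\end{prop}

\begin{proof}
For $\MSp$ this follows from Corollary \ref{C:split}. The telescope of adding $\HH$ on $\coprod B_n$ is $\ZZ\times BSp$. It maps to $\KSp$, and on $\{m\}\times B_n$ the map is the class $[\UU_n]+(m-n)\hh$. Symplectic bundles over local rings are trivial, so by the group completion theorem this map is a homology isomorphism on Nisnevich stalks. Smooth $\ZZ$-schemes of finite type are noetherian of finite dimension, so stalks detect equivalences of sheaves of spectra. Thus
\begin{equation}\label{E:KSp}
\KSp_+\simeq\bigoplus_{m\in\ZZ}BSp_+\quad\text{in }\MS.
\end{equation}
The class of the base point is a basis element, so $\KSp$ is free as well.

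Identify $\Omega^\infty(T^{4k+2}\wedge\BO)$ with $\KSp$ by means of $\beta^k$. Lemma \ref{L:telescope} gives
\begin{equation}\label{E:BO}
\BO\simeq\colim_kT^{-4k-2}\wedge\KSp,
\end{equation}
so $\BO$ is flat.
\end{proof}

We record the maps in \eqref{E:BO}. The $k$-th term maps to $\BO$ by the class $\beta^{-k}\kappa$. Let $u=\Sigma_T^21\in\BO^{4,2}(T^2)$. The transition maps come from the map $\sigma\colon T^2\wedge T^2\wedge\KSp\to\KSp$ in $\Hun$ with
\begin{equation}\label{E:sigma}
\sigma^*\kappa=\beta\,u\times u\times\kappa .
\end{equation}

For the rest of this section $S$, $Y$ and $M$ are as in Theorem \ref{T:main}. The ring $A_\bullet$ and the module $A_\bullet(Z)$ are still formed over $\ZZ$.

\begin{lem}\label{L:Kunneth}
Let $\MSp\to A$ be a morphism of ring spectra in $\MS$, and let $Z$ be flat. Then $A_\bullet(Z)$ is a flat $A_\bullet$-module, and the product map
\[
A_\bullet(Z)\otimes_{A_\bullet}A^{*,*}(Y;M)\to A^{*,*}(Y;Z\wedge M)
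\]
is bijective.
\end{lem}

\begin{proof}
For free $Z$ this follows from $A\wedge Z\simeq\bigoplus A\wedge T^{2d_\alpha}$ and the smallness of $Y$. Both assertions pass to sequential colimits in $Z$.
\end{proof}

\begin{thm}\label{T:abstract}
Let $\psi\colon\MSp\to A$ be a morphism of ring spectra in $\MS$ with $A$ flat. Then $\psi$ induces an isomorphism
\[
A_\bullet\otimes_R\MSp^{*,*}(Y;M)\cong A^{*,*}(Y;M),
\]
and $\Tor^R_n(A_\bullet,\MSp^{*,*}(Y;M))=0$ for $n>0$.
\end{thm}

\begin{proof}
Put $\Gamma=(\MSp\wedge A)_\bullet$ and
\[
N=\MSp^{*,*}(Y;M),\qquad N'=A^{*,*}(Y;M),\qquad P=(\MSp\wedge A)^{*,*}(Y;M).
\]
The two units make $\Gamma$ an algebra over $R$ and over $A_\bullet$. Apply Lemma \ref{L:Kunneth} to the ring $\MSp$ and the flat object $A$, and then to the ring $A$ and the flat object $\MSp$. We find that $\Gamma$ is flat over both rings, and that the units induce isomorphisms of $\Gamma$-modules
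\[
\Gamma\otimes_RN\cong P\cong\Gamma\otimes_{A_\bullet}N'.
\]
The ring map $\mu=\psi\cdot\id\colon\MSp\wedge A\to A$ gives a homomorphism $\Gamma\to A_\bullet$. It restricts to $\psi$ on $R$ and to the identity on $A_\bullet$. Flat base change now yields
\[
\Tor_n^R(A_\bullet,N)\cong\Tor_n^\Gamma(A_\bullet,P)\cong\Tor_n^{A_\bullet}(A_\bullet,N').
\]
The last group is $N'$ for $n=0$ and zero for $n>0$. For $n=0$ the second isomorphism is induced by $\mu$, because $\mu$ is a retraction of $N'\to P$. So the composite is induced by $\psi$.
\end{proof}

\section{Where three symplectic planes supply the relations}\label{S:ternary}

Put $K=\BO^\bullet(\ZZ)$.

\begin{thm}\label{T:coefficients}
The map $\varphi\colon R\to K$ induces an isomorphism $Q\cong K$.
\end{thm}

The first lemma below gives surjectivity. The other three construct an inverse.

\begin{lem}\label{L:onto}
The map $\varphi\colon R\to K$ extends to a surjection $Q\to K$.
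\end{lem}

\begin{proof}
For $E$ of rank $2r$ we have $\varphi(b(E))=[E]-r\hh$. Indeed, Corollary \ref{C:split} reduces this to rank $2$, where it is \eqref{E:formulas}. With the second formula of \eqref{E:formulas} we get
\[
\varphi(F)(x,y,z)=\beta(x+\hh)(y+\hh)(z+\hh)-4\hh,
\]
as in \cite{FH}. So $\varphi(a_{111})=\beta$ and $\varphi(a_{110})=\beta\hh$, and $\varphi$ kills $a_{ijk}$ when an index exceeds $1$. Hence $Q\to K$ is defined, and its image contains $\beta^{\pm1}$ and $\hh$.

Using \eqref{E:KSp}, extend $b$ to a class in $\MSp^{4,2}(\KSp)$ which is $b$ on each summand. Let $\rho\in\MSp^{0,0}(\KSp)$ be the class which is $m$ on the $m$-th summand. Then $\kappa=\varphi(b)+\hh\,\varphi(\rho)$, because $\KSp$ is free and the two sides agree on every $\{m\}\times B_n$. For $d\geq0$ any element of $\BO^{4-4d,2-2d}(\ZZ)=\BO^{4,2}(T^{2d})$ is a pullback of $\kappa$. It therefore lies in $\varphi(R)+\hh\,\varphi(R)$. Multiplying by powers of $\beta$ we reach all of $K$.
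\end{proof}

For a pointed space $X$ put
\[
Q^\bullet(X)=\Hom_R(\MSp_\bullet(X),Q).
\]
This is a contravariant functor to $Q$-modules, and it receives a natural map from $\MSp^\bullet(X)$. We need no exactness property of it. For free spaces it has natural external products, compatible with those of $\MSp^\bullet$. We have $Q^\bullet(B_1^n)=Q[[e_1,\dots,e_n]]$. An identity in $Q^\bullet(X)$ may be checked after pullback along any family of maps whose images generate $\MSp_\bullet(X)$.

Write $\alpha,\delta,\gamma$ for the images of $a_{100},a_{110},a_{111}$ in $Q$, and put $\tau=\delta/\gamma$.

\begin{lem}\label{L:factor}
In $Q[[x,y,z]]$ we have $F(x,y,z)+4\tau=\gamma(x+\tau)(y+\tau)(z+\tau)$.
\end{lem}

\begin{proof}
Over $Q$ we have $F=\alpha(x+y+z)+\delta(xy+yz+zx)+\gamma xyz$. On $B_4\times B_1\times B_1$ let $E,U,U'$ be the universal bundles, and put $y=e(U)$ and $z=e(U')$. Then
\[
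b(E\otimes U\otimes U')=b(E)\bigl(\alpha+\delta(y+z)+\gamma yz\bigr)+4\bigl(\alpha(y+z)+\delta yz\bigr)
\]
in $Q^\bullet$. Indeed, by Corollary \ref{C:split} we may split $E$ into four planes, and then both sides are the sum of four values of $F$. Pull this back to $B_1^5$ with $E=U_1\otimes U_2\otimes U_3$. We find that $b(U_1\otimes\dots\otimes U_5)$ equals
\[
F(e_1,e_2,e_3)\bigl(\alpha+\delta(e_4+e_5)+\gamma e_4e_5\bigr)+4\bigl(\alpha(e_4+e_5)+\delta e_4e_5\bigr).
\]
This series must be symmetric in $e_1,\dots,e_5$. The coefficients of $e_1e_2e_3$ and $e_1e_2e_4$ give $\alpha\gamma=\delta^2$. Those of $e_1e_2$ and $e_4e_5$ give $\alpha\delta=4\delta$. Hence $\gamma\tau=\delta$, $\gamma\tau^2=\alpha$ and $\gamma\tau^3=4\tau$, which is the assertion.
\end{proof}

Let $s=b+\tau\rho\in Q^\bullet(\KSp)$. A class $\xi\in\BO^{4,2}(X)$ is a map $X\to\KSp$ in $\Hun$, and we put $s(\xi)=\xi^*s\in Q^\bullet(X)$. This is natural for maps in $\Hun$. For $E$ of rank $2r$ we have
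\begin{equation}\label{E:s}
s([E]+m\hh)=b(E)+(r+m)\tau.
\end{equation}

\begin{lem}\label{L:s}
\textup{(a)} The map $s\colon\BO^{4,2}(X)\to Q^\bullet(X)$ is additive.

\textup{(b)} For free pointed spaces $X_1,X_2,X_3$ and $\xi_i\in\BO^{4,2}(X_i)$ we have
\[
s(\beta\,\xi_1\times\xi_2\times\xi_3)=\gamma\,s(\xi_1)\times s(\xi_2)\times s(\xi_3).
\]

\textup{(c)} We have $s(u)=\Sigma_T^21$ in $Q^\bullet(T^2)$.
\end{lem}

\begin{proof}
(a) It suffices to treat the two projections of $\KSp\times\KSp$. By \eqref{E:KSp} we may pull back to the spaces $(\{m\}\times B_r)\times(\{m'\}\times B_{r'})$. There the claim follows from \eqref{E:s} and the additivity of $b$.

(b) Both sides are pulled back from the case $X_i=\KSp$, $\xi_i=\kappa$. By \eqref{E:KSp} and Corollary \ref{C:split}, that case reduces to $X_i=(B_1^{r_i})_+$, with $\xi_i$ an integral combination of classes of rank $2$ bundles. By (a) both sides are additive in each $\xi_i$. So we may assume that each $\xi_i$ is the class of one such bundle, and then that it is the universal one. The tensor product has rank $8$, so by \eqref{E:s} the identity becomes Lemma \ref{L:factor}.

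(c) Let $t=\varphi(\thom(\UU_1))\in\BO^{4,2}(\Th\UU_1)$. By \eqref{E:formulas} and \eqref{E:s},
\[
z^*s(t)=s([\UU_1]-\hh)=e(\UU_1)=z^*\thom(\UU_1).
\]
By Corollary \ref{C:split}, $z^*$ is injective on $Q^\bullet$. So $s(t)=\thom(\UU_1)$. Now restrict to the Thom space $T^2$ of the fibre over the base point.
\end{proof}

\begin{lem}\label{L:lambda}
There is an $R$-linear map $\lambda\colon\MSp_\bullet(\BO)\to Q$ such that $\lambda\varphi_*$ is the composite $\MSp_\bullet(\MSp)\to R\to Q$, where the first map is the multiplication of $\MSp$.
\end{lem}

\begin{proof}
By \eqref{E:sigma} and Lemma \ref{L:s} we have $\sigma^*s=\gamma\,\Sigma_T^4s$. So the maps
\[
\gamma^{-k}s\colon\MSp_\bullet(T^{-4k-2}\wedge\KSp)\to Q
\]
are compatible. By \eqref{E:BO} they define $\lambda$.

Let $n=2k+1$, and let $f_n\colon T^{-2n}\wedge(B_1^n)_+\to T^{-2n}\wedge\Th\UU_n\to\MSp$ be the map representing $e_1\cdots e_n$. By Corollary \ref{C:split} the images of the maps $f_{n*}$ exhaust $\MSp_\bullet(\MSp)$. Put
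\[
\xi_n=\beta^k\prod_{i=1}^n([U_i]-\hh)\in\BO^{4,2}(B_1^n).
\]
Lemma \ref{L:s}(b) and induction on $k$ give $s(\xi_n)=\gamma^ke_1\cdots e_n$. The map $\varphi f_n$ represents $\beta^{-k}\xi_n$. So it factors through the $k$-th term of \eqref{E:BO} by means of $\xi_n\colon(B_1^n)_+\to\KSp$. For any homology class $y$ we therefore have
\[
\lambda\varphi_*f_{n*}y=\gamma^{-k}\langle s(\xi_n),y\rangle=\langle e_1\cdots e_n,y\rangle\quad\text{in }Q.
\]
By the definition of the pairing, the last term is the image of $f_{n*}y$ under multiplication.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:coefficients}]
Surjectivity is Lemma \ref{L:onto}. Suppose $a\in R$ and $\varphi(a)=0$. Its Hurewicz image $1\wedge a\in\MSp_\bullet(\MSp)$ is sent to $a$ by multiplication, and to $1\wedge\varphi(a)=0$ by $\varphi_*$. By Lemma \ref{L:lambda}, $a$ vanishes in $Q$. Every element of $Q$ has the form $a\gamma^{-k}$, so $Q\to K$ is injective.
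\end{proof}

\section{Two obstructions at the prime $2$}

In this section the base is an algebraically closed field $k$.

\begin{lem}\label{L:constant}
Every morphism $\psi\colon\MSp\to\KO$ in $\MS(k)$ factors through an $\Aff^1$-invariant spectrum.
\end{lem}

\begin{proof}
Let $C$ be the fibre of $\KO\to\BO$. By (K2) and descent, $C^{p,q}(X)=0$ for all smooth $X$ and $p\leq q+2$. Call $Z\in\MS(k)$ \emph{good} if $C^{p,0}(Z)=0$ for $p\leq1$. Good objects are closed under colimits, and they satisfy $[Z,\KO]\cong[Z,\BO]$. Each $X_+$ is good. Symplectic bundles are locally trivial, so each $T^{-2n}\wedge\Th\UU_n$ is good, and so is $\MSp$.

Let $M$ be the $\Aff^1$-localization of $\MSp$. By Morel's connectivity theorem \cite{Mo}, the Nisnevich homotopy sheaves of $M_n=\Omega^\infty(T^n\wedge M)$ vanish in degrees less than $n$. The sheaf of spectra represented by $T^n\wedge C$ has no homotopy in degrees $\geq n-2$. Hence $T^{-n}\wedge M_n$ is good, and by Lemma \ref{L:telescope} so is $M$.

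Since $\BO$ is $\Aff^1$-invariant over $k$, the composite $\MSp\to\KO\to\BO$ extends to $M$. The extension lifts to $\KO$ because $M$ is good. The lift restricts to $\psi$ because $\MSp$ is good.
\end{proof}

For the second obstruction we work in $SH(k)$. Let $\phi\colon\MGL\to\KGL$ be the standard orientation, and let $\KGL[\varepsilon]=\KGL\oplus\varepsilon\KGL$ with $\varepsilon^2=0$. Multiplying the Thom class of each line bundle $L$ by $1+\varepsilon([L]-[L^\vee])$ defines an orientation of $\KGL[\varepsilon]$. By the universality of $\MGL$ \cite{PPR} it comes from a ring map $\phi+\varepsilon\theta$. So $\theta\colon\MGL\to\KGL$ satisfies
\begin{equation}\label{E:theta}
\theta(xy)=\theta(x)\phi(y)+\phi(x)\theta(y),\qquad\theta(\thom(V))=([V]-[V^\vee])\,\phi(\thom(V)).
\end{equation}
The second formula holds for all vector bundles by the splitting principle. We also write $\theta$ for its restrictions to $\MSL$ and $\MSp$.

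\begin{lem}\label{L:theta}
\textup{(a)} The map $\theta$ vanishes on $\MSp^{*,*}(Y)$ for small $Y$.

\textup{(b)} It sends $\MSL^{*,*}(k)$ into $2\,\KGL^{*,*}(k)$.
\end{lem}

\begin{proof}
In $SH(k)$ the spectra $\MSp$ and $\MSL$ are filtered colimits of desuspended Thom spaces of symplectic, respectively special linear, bundles on smooth schemes \cite{PW2}. Symplectic bundles are self-dual, so \eqref{E:theta} gives (a).

Let $a\in\MSL^{p,q}(k)$. Then $\theta(a)\in K_{2q-p}(k)$. This group is zero for $p>2q$. It is divisible for $p<2q$ by Suslin's theorem \cite[VI.1]{We}. So let $p=2q$. By \cite[Theorem 5.2]{Vo} some suspension of $a$ equals $g^*\thom(W)$, where $W$ is a special linear bundle on a smooth scheme and $g\colon T^m\to\Th W$ is a map in the unstable $\Aff^1$-homotopy category.

Duality of vector bundles gives a natural involution $D$ of $\widetilde K_0$ on that category. It acts on $\widetilde K_0(T^m)=\ZZ$ by a sign. It multiplies the Koszul class $w=\phi(\thom(W))$ by a sign, because $\det W$ is trivial. Hence
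\[
g^*([W^\vee]w)=\pm g^*D([W]w)=\pm g^*([W]w).
\]
So the integer $\theta(a)=g^*([W]w)-g^*([W^\vee]w)$ is even.
\end{proof}

\section{End of the proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:flat}, Theorem \ref{T:abstract} applies to $\varphi\colon\MSp\to\BO$. It gives both assertions with $K$ in place of $Q$. Theorem \ref{T:coefficients} identifies the $R$-algebras $Q$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
(a) If $2$ is invertible, then $\KO=\BO$ over $S$ and Theorem \ref{T:main} applies. Otherwise choose a geometric point $\Spec k\to S$ of characteristic $2$. Let $X=S\times\Spec\ZZ[t,(1-4t)^{-1}]$. By (K1) the nondegenerate quadratic form $x^2+xy+ty^2$ has a class $\xi\in\KO^{8,4}(X)$.

Suppose that $\xi$ is in the image of the map. By Lemma \ref{L:constant} its restriction to $X_k=\Aff^1_k$ is then pulled back from $\Spec k$. As $k$ is algebraically closed, its Arf invariant in $k(t)/\{f^2+f\}$ is zero. But this Arf invariant is $t$, and the poles of $f^2+f$ have even order. So the map is not surjective.

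(b) Surjectivity follows from Theorem \ref{T:main}, because $\varphi$ factors through $\MSL$. Let $V$ be the special linear bundle $\OO(1)\oplus\OO(1)\oplus\OO(-2)$ on $\PP^4_S$, and let $Y=\Th V$. Suppose that the map is injective. By the Thom isomorphisms it is then also injective with $Y$ in place of $\PP^4_S$. Theorem \ref{T:main} for $Y$ therefore gives an equation
\[
\thom(V)\otimes1=\sum m_i\otimes c_i\quad\text{in }\MSL^{*,*}(Y)\otimes_{\MSL^{*,*}(S)}\BO^{*,*}(S),
\]
where each $m_i$ comes from $\MSp^{*,*}(Y)$. Pull this equation back to a geometric point $\Spec k$ of $S$ and pass to $SH(k)$.

Let $f\colon\BO\to\KGL$ be the forgetful map. By (K1), \eqref{E:theta} and Lemma \ref{L:theta}(b), the rule $m\otimes c\mapsto\theta(m)f(c)$ defines a homomorphism
\[
\MSL^{*,*}(Y)\otimes_{\MSL^{*,*}(k)}\BO^{*,*}(k)\to\KGL^{*,*}(Y)/2.
\]
By Lemma \ref{L:theta}(a) it kills the right side of the equation. By \eqref{E:theta} and the Thom isomorphism, $[V]-[V^\vee]$ must then vanish in $K_0(\PP^4_k)/2=\mathbb F_2[\ell]/(1-\ell)^5$, where $\ell=[\OO(1)]$. However, in that ring
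\[
[V]-[V^\vee]=\ell^{-2}-\ell^2=\ell^{-2}(1-\ell)^4\neq0.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
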